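\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FC}{\mathcal{C}^\dagger}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}[1]{\bigskip \noindent \emph{#1}.}

\title{Touching curves and automorphisms of the fine curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Long, Margalit, Pham, Verberne, and Yao that every automorphism of the fine curve graph of a closed orientable surface of genus at least two is induced by a unique homeomorphism. The points of the surface are recovered directly from pairs of essential curves that touch once.
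\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ denote the closed, connected, orientable surface of genus $g$. Its fine curve graph $\FC(S_g)$ has a vertex for each essential simple closed curve in $S_g$, and two vertices are adjacent when the curves are disjoint. Here curves are subsets of the surface, and no smoothness is assumed. Homeomorphisms of $S_g$ act on this graph, and Long--Margalit--Pham--Verberne--Yao \cite[Theorem 1.1]{LMPVY} showed that they account for all of its symmetries. Our purpose is to give a simpler proof of their result.

\begin{theorem}
\label{thm:main}
If $g \geq 2$, then the action of $\Homeo(S_g)$ on curves defines an isomorphism
\[
\eta : \Homeo(S_g) \to \Aut \FC(S_g).
\]
\end{theorem}

This is the counterpart for homeomorphism groups of Ivanov's theorem on the classical curve graph \cite{Ivanov}. What makes it difficult is that two topological curves can intersect wildly, and nothing is known at the outset about how the images of two curves under an automorphism intersect. The proof given here never needs to classify such intersections. It uses only the existence of collars for curves and the rudiments of piecewise linear topology in surfaces.

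\p{Prior results on automorphisms} Interest in fine curve graphs stems from the work of Bowden--Hensel--Webb \cite{BHW} on quasi-morphisms of diffeomorphism groups. The original proof of Theorem~\ref{thm:main} extends each automorphism to a larger graph that includes the inessential curves, and then applies a theorem of Farb--Margalit about that graph \cite[Theorem 1.2]{LMPVY}. Building the extension requires graph-theoretic characterizations of torus pairs, bigon pairs, and sharing pairs, as well as the connectedness of three fine arc graphs. This strategy has been adapted to nonorientable surfaces \cite{KK}, to $C^k$ curves \cite{Booth}, to planar surfaces \cite{SWWZ}, and to quasicircles \cite{BNV}.

Le Roux--Wolff \cite{LRW} proved the analogous theorem for a graph of nonseparating curves in which curves that cross once are also adjacent. They point out that their theorem, combined with \cite[Section 2]{LMPVY}, gives a second proof of Theorem~\ref{thm:main}. They encode a point by two curves that cross there. This requires them to recognize the topological types of $3$-cliques, and to deal with curves that spiral around a common point.

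\p{Outline of the proof of Theorem~\ref{thm:main}} Fix an automorphism $\alpha$ and a point $p$. Suppose that two curves touch a multicurve only at $p$, from different complementary regions. The main new step, Lemma~\ref{lem:pinch}, shows that their images touch the image multicurve at one and the same point. It follows that each polygonal curve $c$ through $p$ determines a point $q_c \in \alpha(c)$, and that touching curves determine the same point. By surgery, any two polygonal curves through $p$ are joined by a chain of touching curves. So $q_c$ is a point $f(p)$ that does not depend on $c$. Finally, a curve that misses $p$ is disjoint from some polygonal curve through $p$. From this we deduce that $f$ induces $\alpha$ on all curves, however wild.

Several ingredients have antecedents. Recording a point as the intersection of two curves, and comparing such records along chains, is the approach of Le Roux--Wolff. Lemma~\ref{lem:separate} is a version of \cite[Lemma 2.3]{LMPVY}. The criterion in its proof appears in the work of Shapiro--Wadhwa--Wang--Zhang \cite[Section 2]{SWWZ}, who also probe the intersection of two curves with curves on the opposite side. Farb--Margalit detect a single point by showing that certain curves must intersect one another \cite[Section 4]{LMPVY}, as we do in Lemma~\ref{lem:pinch}. The surgery is of a classical kind; compare Hatcher \cite{Hatcher}. None of the results of these papers is assumed below.

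\p{The torus case} The graph $\FC(S_1)$ is disconnected, and the theorem fails for it \cite[Section 1]{LMPVY}. In our argument the hypothesis $g \geq 2$ is needed only in Step 1 of the proof of Proposition~\ref{prop:connected}.

\p{Outline of the paper} Section~\ref{sec:touch} constructs the points $q_c$. Section~\ref{sec:conn} carries out the surgery. In Section~\ref{sec:pf} we combine the two to prove Theorem~\ref{thm:main}.

\section{Images of touching curves}
\label{sec:touch}

This section is devoted to Proposition~\ref{prop:touch}, which describes what an automorphism does to two curves that touch. We first fix some terminology.

From now on $S = S_g$ with $g \geq 2$. A \emph{curve} is a simple closed curve in $S$ that is essential, meaning not null-homotopic. A \emph{multicurve} is a nonempty finite set of pairwise disjoint curves, which we identify with its union. An automorphism of $\FC(S)$ is a permutation of the curves that preserves both disjointness and intersection. In particular it takes multicurves to multicurves.

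Fix a triangulation of $S$. We call a curve or graph in $S$ \emph{polygonal} if it is piecewise linear. At an isolated intersection point of two polygonal curves, each curve contributes two rays, and the curves \emph{cross} there if these rays alternate. The \emph{touching graph} $\T(S,p)$ at a point $p \in S$ has as vertices the polygonal curves through $p$. Two vertices $a$ and $c$ are neighbors if $a \cap c = \{p\}$ and they do not cross at $p$. In this case both rays of $a$ at $p$ lie on the same side of $c$.

\begin{proposition}
\label{prop:touch}
Let $\alpha \in \Aut \FC(S)$, let $p \in S$, and let $c$ be a vertex of $\T(S,p)$. There is a point $q_c \in S$ such that
\[
\alpha(a) \cap \alpha(c) = \{q_c\}
\]
for every neighbor $a$ of $c$ in $\T(S,p)$.
\end{proposition}

\p{Collars and push-offs} Every curve $c$ has a \emph{collar}, that is, an open neighborhood homeomorphic to $c \times (-1,1)$ in which $c$ corresponds to $c \times \{0\}$. This is a standard consequence of the Schoenflies theorem and orientability; see \cite[Appendix]{Epstein}. From piecewise linear topology \cite{RS} we use regular neighborhoods, general position, and homogeneity. The last means that the compactly supported piecewise linear homeomorphisms of a connected open subset of $S$ act transitively on its ordered pairs of distinct points.

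Suppose that $c$ is a curve through $p$ contained in a finite polygonal graph $\Gamma$, and choose a side of $c$. The boundary of a thin regular neighborhood of $c$ has a component on that side, and it crosses $\Gamma$ once for each ray of $\Gamma$ that leaves $c$ on that side. Replace the part of this component near $p$ by two segments ending at $p$, one close to each ray of $c$. We call the result a \emph{pinned push-off} of $c$ relative to $\Gamma$. It is a neighbor of $c$ in $\T(S,p)$. Apart from $p$, it meets $\Gamma$ in exactly one crossing for each ray that leaves $c \setminus \{p\}$ on the chosen side. In particular, every vertex of $\T(S,p)$ has neighbors on both sides, arbitrarily close to it.

\p{Complements of multicurves} The next lemma supplies the curves that we use as probes.

\begin{lemma}
\label{lem:curves}
Let $m$ be a multicurve and let $U$ be a component of $S \setminus m$.
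\begin{enumerate}
\item Any two points of $U$, distinct or not, lie on a polygonal curve contained in $U$.
\item If $\overline{U}$ meets a component $c$ of $m$, then each $x \in c$ lies on a curve contained in $U \cup \{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint collars for the components of $m$. If $\overline{U}$ meets $c$, then $U$ contains one half of the collar of $c$, say $c \times (0,1)$. The graph of a continuous function $c \to [0,1)$ that vanishes only at $x$ is a curve as in (2).

Since $S$ is connected, $\overline{U}$ does meet some component of $m$, and so $U$ contains an essential loop. Homotope it within $U$ to a polygonal loop in general position. Cutting at the self-intersections gives simple loops, at least one of which is essential. By homogeneity we can move this curve within $U$ so that it passes through the given points.
\end{proof}

We say that a multicurve $m$ \emph{separates} the curves $a$ and $b$ if no component of $S \setminus m$ meets both $a$ and $b$. The curves are allowed to intersect $m$ and each other, but the definition forces $a \cap b \subseteq m$.

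\begin{lemma}
\label{lem:separate}
Let $\alpha \in \Aut \FC(S)$. A multicurve $m$ separates $a$ and $b$ if and only if $\alpha(m)$ separates $\alpha(a)$ and $\alpha(b)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curves}(1), some component of $S \setminus m$ meets both $a$ and $b$ exactly when some curve disjoint from $m$ meets both $a$ and $b$. The latter condition is preserved by $\alpha$ and by $\alpha^{-1}$.
\end{proof}

\p{Touching from opposite sides} We come to the heart of the proof.

\begin{lemma}
\label{lem:pinch}
Let $\alpha \in \Aut \FC(S)$, let $c$ be a component of a multicurve $m$, and let $p \in c$. Suppose that $m$ separates the curves $a$ and $b$ and that $a \cap m = b \cap m = \{p\}$. Then there is a point $q$ with
\[
\alpha(a) \cap \alpha(c) = \alpha(b) \cap \alpha(c) = \{q\}.
\]
\end{lemma}

\begin{proof}
Write $a'$, $b'$, $c'$, and $m'$ for the images under $\alpha$. Each of $a'$ and $b'$ meets $c'$ and no other component of $m'$. Choose any $x \in a' \cap c'$ and any $y \in b' \cap c'$. It is enough to prove that $x = y$.

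Since $a' \neq c'$, and no simple closed curve properly contains another, $a'$ meets some component $U$ of $S \setminus m'$. As $a'$ is connected and is not contained in $U$, it meets the frontier of $U$, necessarily at a point of $c'$. In the same way $b'$ meets a component $V$ whose closure meets $c'$. By Lemma~\ref{lem:separate}, $U$ misses $b'$ and $V$ misses $a'$; in particular $U \neq V$. Lemma~\ref{lem:curves}(2) provides curves $d$ and $e$ with
\[
y \in d \subseteq U \cup \{y\} \qquad \text{and} \qquad x \in e \subseteq V \cup \{x\}.
\]

The curves $d$ and $b'$ intersect at $y$ and are separated by $m'$. Hence $\alpha^{-1}(d)$ and $b$ intersect and are separated by $m$. Their intersection must lie in $b \cap m = \{p\}$, and so $p \in \alpha^{-1}(d)$. The same reasoning applied to $e$ and $a'$ gives $p \in \alpha^{-1}(e)$. Thus $\alpha^{-1}(d)$ and $\alpha^{-1}(e)$ intersect, and therefore so do $d$ and $e$. Since $U$, $V$, and $c'$ are pairwise disjoint, this forces $x = y$.
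\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:touch}]
Call the sides of $c$ left and right, and let $a_1$ and $a_2$ be neighbors of $c$ on the left. Choose a closed annulus $A$ that has $c$ as a boundary component, lies on the right of $c$, and is so thin that it meets $a_1 \cup a_2$ only at $p$. Let $b$ be a neighbor of $c$ on the right with $b \setminus \{p\} \subseteq \Int A$. The multicurve $\partial A$ separates each $a_i$ from $b$, and it meets each of these three curves only at $p$. By Lemma~\ref{lem:pinch},
\[
\alpha(a_1) \cap \alpha(c) = \alpha(b) \cap \alpha(c) = \alpha(a_2) \cap \alpha(c),
\]
and this set is a single point. So all neighbors on the left give one point, and by symmetry so do all neighbors on the right. The neighbor $b$ shows that the two points agree.
\end{proof}

\section{Connectedness of the touching graph}
\label{sec:conn}

To compare the points $q_c$ for different curves $c$, we need the following fact. It concerns only polygonal curves and makes no reference to automorphisms.

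\begin{proposition}
\label{prop:connected}
For each $p \in S$, the graph $\T(S,p)$ is connected.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be vertices. We first join them by a path when they meet only at $p$, and then reduce to this case by surgery.

\medskip

\noindent \emph{Step 1.} Suppose that $a \cap b = \{p\}$. If the curves do not cross at $p$, they are neighbors. If they cross, then a regular neighborhood $N$ of $a \cup b$ is a torus with one boundary component, and $\partial N$ is essential because $g \geq 2$. Pull a small arc of $\partial N$ in to $p$ within one of the four sectors at $p$. The resulting curve meets $a \cup b$ only at $p$, and both of its rays lie in that sector. It is therefore a neighbor of both $a$ and $b$.

\medskip

\noindent \emph{Step 2.} In general, we replace $a$ by a pinned push-off relative to $a \cup b$. We may thus assume that, apart from $p$, the curves $a$ and $b$ meet in a finite number $n$ of points and cross at each of them. We induct on $n$; the case $n = 0$ is Step 1.

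Suppose that $n > 0$. Follow $b$ from $p$ until it first meets $a$ again, at a point $x \neq p$, and call this arc $\beta$. The points $p$ and $x$ divide $a$ into arcs $a_1$ and $a_2$. The loops $a_1 \cup \beta$ and $\beta \cup a_2$ are simple, and with suitable orientations their product in $\pi_1(S,p)$ is $a$. So one of them, say $c = a_1 \cup \beta$, is essential.

Since $a$ and $b$ cross at $x$, the two rays of $a \cup b$ at $x$ that do not belong to $c$ lie on the same side of $c$. Let $d$ be a pinned push-off of $c$ relative to $a \cup b$ on the \emph{other} side. On that side no ray leaves $c$ at $x$ or along the interior of $\beta$. Along the interior of $a_1$, exactly one ray leaves on that side at each point of $b$, and this ray belongs to $b$. Hence $d \cap a = \{p\}$, and apart from $p$ the curve $d$ meets $b$ in at most $n-1$ points, all of them crossings. There is a path from $a$ to $d$ by Step 1, and a path from $d$ to $b$ by induction.
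\end{proof}

\section{From automorphisms to homeomorphisms}
\label{sec:pf}

One more observation is needed. By homogeneity, each point $x \in S$ lies on a polygonal curve. Taking a pinned push-off, we see that
\begin{equation}
\label{eq:point}
\text{for each $x \in S$ there are curves $a$ and $b$ with $a \cap b = \{x\}$.}
\end{equation}
In particular, a point is determined by the set of curves that contain it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{LMPVY}, injectivity follows from \eqref{eq:point}: a homeomorphism that preserves every curve fixes every point. For surjectivity, let $\alpha \in \Aut \FC(S)$. We first find a bijection of $S$ that induces $\alpha$, and then show that it is a homeomorphism.

\medskip

\noindent \emph{Step 1.} Fix $p \in S$. If $a$ and $c$ are neighbors in $\T(S,p)$, then Proposition~\ref{prop:touch} gives
\[
\{q_a\} = \alpha(a) \cap \alpha(c) = \{q_c\}.
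\]
By Proposition~\ref{prop:connected}, all of the points $q_c$ coincide. Call their common value $f(p)$. Then $f(p) \in \alpha(d)$ for every polygonal curve $d$ through $p$. We claim that for every curve $c$, polygonal or not,
\begin{equation}
\label{eq:incidence}
p \in c \iff f(p) \in \alpha(c).
\end{equation}

Suppose that $p \notin c$. By Lemma~\ref{lem:curves}(1) there is a polygonal curve $d$ through $p$ that is disjoint from $c$. The curve $\alpha(d)$ contains $f(p)$ and is disjoint from $\alpha(c)$, so $f(p) \notin \alpha(c)$.

Conversely, suppose that $f(p) \notin \alpha(c)$. The same lemma gives a curve $e$ through $f(p)$ that is disjoint from $\alpha(c)$. By the previous paragraph, applied to $\alpha^{-1}(e)$, we must have $p \in \alpha^{-1}(e)$. Since $\alpha^{-1}(e)$ is disjoint from $c$, it follows that $p \notin c$. This proves \eqref{eq:incidence}.

Let $h : S \to S$ be the map obtained in the same way from $\alpha^{-1}$. By \eqref{eq:incidence}, the points $p$, $h(f(p))$, and $f(h(p))$ lie on exactly the same curves, and so they are equal. Thus $f$ is a bijection with inverse $h$, and \eqref{eq:incidence} says that $f(c) = \alpha(c)$ for every curve $c$.

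\medskip

\noindent \emph{Step 2.} Let $m$ be a multicurve. By Lemma~\ref{lem:curves}(1), two points lie in the same component of $S \setminus m$ exactly when they lie on a common curve disjoint from $m$. Hence $f$ maps each component of $S \setminus m$ onto a component of $S \setminus \alpha(m)$. In particular, $f(\Int A)$ is open whenever $A$ is a closed annulus whose boundary is a multicurve.

Given $x \in S$, take curves $a$ and $b$ as in \eqref{eq:point}. For $n \geq 2$, consider the annuli $A_n = a \times [-1/n,1/n]$ and $B_n = b \times [-1/n,1/n]$ in collars of $a$ and $b$. The compact sets $A_n \cap B_n$ decrease to $\{x\}$, so the sets $\Int A_n \cap \Int B_n$ form a neighborhood basis at $x$. Their images $f(\Int A_n) \cap f(\Int B_n)$ are open. Therefore $f$ is an open map, and for the same reason so is its inverse $h$. We conclude that $f \in \Homeo(S)$ and $\eta(f) = \alpha$.
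\end{proof}

\end{document}
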